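# Integral and modular bases from character sheaves on disconnected groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be an algebraic closure of $\mathbf F_q$, of characteristic $p$, and let $\ell\ne p$ be a prime. We fix an affine algebraic group $G$ over $\mathbf F_q$ with $G^0$ reductive, its Frobenius map $F$, and an $F$-stable connected component $D$. For a field $\Lambda$, let $\mathbf V_\Lambda$ be the space of $G^{0F}$-invariant functions $D^F\to\Lambda$.

Lusztig proved that the characteristic functions $\chi_A$ of the $F$-stable admissible complexes on $D$ form a basis of $\mathbf V_{\bar{\mathbf Q}_\ell}$ [L, 21.14, 21.21]. We prove this theorem over the algebraic integers with only $p$ inverted, and for sheaves with coefficients of characteristic $\ell$.

Both results use *toric cosets*, that is, subsets $Y=gS$ of $D$ where $S$ is a torus centralizing $g$. To an $F$-stable $Y$ we attach an explicit profinite group $\hat\Pi_Y$, a coset $\Pi_YF$ in it, and a map $\kappa_Y$ from this coset to the set of $G^{0F}$-classes in $D^F$. No sheaves enter these definitions.

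**Theorem 7.1** says that for every ring $\mathcal O$ with $\bar{\mathbf Z}[1/p]\subset\mathcal O\subset\bar{\mathbf Q}_\ell$, *the suitably normalized $\chi_A$ form an $\mathcal O$-basis of the ring of class functions $f$ such that every $f\circ\kappa_Y$ is an $\mathcal O$-combination of characters of $\hat\Pi_Y$.* This is an analogue for character sheaves of Brauer's characterization of characters. Lusztig's theorem is the case $\mathcal O=\bar{\mathbf Q}_\ell$.

**Theorem 7.3** says that *the characteristic functions of the $F$-stable admissible complexes over $\bar{\mathbf F}_\ell$ form a basis of the space of those $f\in\mathbf V_{\bar{\mathbf F}_\ell}$ for which every $f(\kappa_Y(x))$ depends only on the prime-to-$\ell$ part of $x$.*

There is no condition on $p$, $q$, $\ell\ne p$, the centre or $G/G^0$. As a consequence, products of the $\chi_A$ and their restrictions to reductive subgroups have coordinates in $\bar{\mathbf Z}[1/p]$ (8.1). Theorem 7.1 is false, for every normalization, if $p$ is not inverted (8.3). We do not describe the span of the $\chi_A$ at $p$.

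For connected $G$, the $\chi_A$ are orthogonal [L1], [L2] and have integral values (see [Ge]). If the centre is also connected, they are multiples of almost characters [Sh]. Their integral span nevertheless differs from the character ring in general (8.2). Modular perverse sheaves have been studied on nilpotent cones in [AHJR], [PR], and on Lie algebras in [Sa].

We use the geometric foundations in [L], but neither the classification of cuspidal local systems nor cleanness. Section 2 adapts known arguments (compare [AHJR], [BY]). The use of Beck's theorem in §4 follows Gunningham [Gu]. Section 6 combines localization in equivariant cohomology with the Mellin transform of Gabber and Loeser [GL]. The last step for Theorem 7.1 imitates the usual proof of Brauer's theorem.

*Notation.* From now on $\Lambda$ is $\bar{\mathbf Q}_\ell$ or $\bar{\mathbf F}_\ell$, and $\mathcal O$ is as above. Equivariant complexes are regarded as complexes on quotient stacks, and perversity is measured on the stack. A *Weil* complex is a complex $K$ with an isomorphism $F^*K\cong K$. The exponent $n$ in a covering $t\mapsto t^n$ of a torus is always prime to $p$.

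## Contents

1. Toric cosets.
2. Induction and restriction.
3. Admissible complexes and their germs.
4. Restriction to a fibre.
5. Coefficients of characteristic zero.
6. Divisibility.
7. Bases.
8. Consequences and an example.

## 1. Toric cosets

**1.1.** Let an algebraic group $H$ act on a variety $X$ over $\mathbf F_q$. We write $[X/H]^F$ for the set of isomorphism classes of $\mathbf F_q$-points of $[X/H]$. They are represented by pairs $(y,h)$ with $hF(y)=y$. A Weil complex $K$ has a characteristic function $\chi_K$ on this set. We put $\int f=\sum_xf(x)/|\mathrm{Aut}(x)|$.

(a) *If $H$ has finitely many orbits, the characteristic functions of the $F$-stable simple perverse sheaves on $[X/H]$ are linearly independent. If $\Lambda=\bar{\mathbf Q}_\ell$, they span all functions on $[X/H]^F$.*

By triangularity we may assume that there is one orbit. Let $\Gamma$ be the component group of a stabilizer. The functions are twisted traces on distinct simple $\Lambda[\Gamma]$-modules $V_i$. They are independent because $\Lambda[\Gamma]\to\prod\mathrm{End}(V_i)$ is onto. The second assertion follows from the orthogonality relations, as in [L, 19.7].

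**1.2.** Let $Y=gS$ be a toric coset; $S$ may be trivial. Let $N_Y$ be the normalizer of $Y$ in $G^0$, and $\Omega=N_Y/N_Y^0$. The group $N_Y^0$ centralizes $S$. It also fixes $g$, since only finitely many elements of $Y$ have the same order as $g$. Hence $\Omega$ acts on $Y$. A local system on $Y$ is called *Kummer* if its inverse image under some map $t\mapsto gt^n$ is constant.

Let $\tilde S$ be the inverse limit of copies of $S$ under the maps $t\mapsto t^n$, with projection $t\mapsto\bar t$ to $S$. It is the restricted product of the spaces $\tilde S_v=X_*(S)\otimes\mathbf Q_v(1)$ over the primes $v\ne p$. Assume that $F(Y)=Y$ and take $g\in Y^F$. Set
$$\Pi_Y=\{(c,h)\in\tilde S\rtimes\Omega;\ hgh^{-1}=g\bar c\},\qquad \hat\Pi_Y=\Pi_Y\rtimes\mathrm{Gal}(k/\mathbf F_q).$$
The profinite group $\hat\Pi_Y$ is the tame arithmetic fundamental group of $[Y/\Omega]$. It acts on $\tilde S$ by affine maps, compatibly with the map $\tilde S\to Y$, $t\mapsto g\bar t$.

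The linear part of $x=(c,h)F\in\Pi_YF$ is $q$ times an automorphism of finite order of $X_*(S)$. So $x$ has a unique fixed point $t$, and $y=g\bar t$ is fixed by $hF$. The rule $x\mapsto(y,h)$ identifies the $\Pi_Y$-conjugacy classes in $\Pi_YF$ with $[Y/N_Y]^F$. We define $\kappa_Y(x)$ to be the class of $aya^{-1}\in D^F$, where $a\in G^0$ is such that $a^{-1}F(a)\in N_Y$ represents $h$. For $f\in\mathbf V_\Lambda$ we put $f_Y=f\circ\kappa_Y$.

**1.3.** By a character of $\hat\Pi_Y$ we mean a character of a finite continuous quotient. On $\Pi_YF$, these are the characteristic functions of the $N_Y$-equivariant Weil Kummer systems with finite arithmetic monodromy. The mean value of a class function $\theta$ on $\Pi_YF$ is
$$\mu_Y(\theta)=|\Omega|^{-1}\sum_{h\in\Omega}|S^{hF}|^{-1}\sum_{y\in Y^{hF}}\theta(y,h).$$
Extensions of the $F$-stable irreducible characters of $\Pi_Y$ give an orthonormal basis of the class functions on $\Pi_YF$. Therefore:

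(a) *$f_Y$ is an $\mathcal O$-combination of characters if and only if $\mu_Y(f_Y\theta)\in\mathcal O$ for every character $\theta$.*

Let $\mathbf R_{\mathcal O}$ be the set of $f\in\mathbf V_{\bar{\mathbf Q}_\ell}$ having this property for every $F$-stable toric coset $Y$. It is an $\mathcal O$-algebra.

We define *$\ell$-linkage* to be the equivalence relation on the classes in $D^F$ generated by $\kappa_Y(x)\sim\kappa_Y(x')$, for all $Y$ and all $x,x'\in\Pi_YF$ with the same prime-to-$\ell$ part in $\hat\Pi_Y$.

(b) *The indicator function $f$ of an $\ell$-linkage class lies in $\mathbf R_{\bar{\mathbf Z}_\ell}$.*

The function $f_Y$ is locally constant and depends only on $x_{\ell'}$. By compactness it depends only on the image of $x_{\ell'}$ in some finite quotient of $\hat\Pi_Y$. So it comes from the indicator function of a set $\{\gamma;\ \gamma_{\ell'}\in E\}$ in that quotient, with $E$ stable under conjugation. This is a $\bar{\mathbf Z}_\ell$-combination of characters, by Brauer's characterization of characters.

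## 2. Induction and restriction

**2.1.** A *Levi coset* is a non-empty set $\delta=Z_D(S)$, where $S\subset G^0$ is a torus. It is a coset of $L=Z_{G^0}(S)$ and a component of $N_GL$, so all notions defined for $D$ apply to it. Let $Z$ be the largest torus centralized by $\delta$, and let $N$ be the normalizer of $\delta$ in $G^0$. Then $N/L$ is finite. We call $\dim Z$ the *rank* of $\delta$.

A parabolic $P=LU$ *belongs to* $\delta$ if $\delta$ normalizes it. It is then defined by a cocharacter of $Z$, and we give it the rank of $\delta$.

Put $\mathcal B=\mathrm{Spec}\,k[D]^{G^0}$, and define $\mathcal B_\delta$ similarly. The map $\mathcal B_\delta\to\mathcal B$ is finite, because $k[\delta]^L=k[\delta U]^P$ and $G^0\times^P\delta U\to D$ is proper. Let $T(g)$ be the largest central torus of $Z_G(g_s)^0$ commuting with $g$. Let $\Sigma$ be the set of isolated elements of $\delta$, that is, those for which the analogous torus relative to $\delta$ is $Z$. We use the following facts from [L, 1.4, 1.9, 1.15, 1.23, 2.1, 2.7, 4.2].

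(a) *Each fibre $D_b$ of $D\to\mathcal B$ is a finite union of classes, and $\dim T(g)$ is constant on it.*

(b) *$Z$ acts on $\mathcal B_\delta$ with finite stabilizers, and $\Sigma$ is the inverse image of finitely many orbits.*

(c) *If $\mathbf c$ is a $G^0$-class of dimension $c$ and the $L$-class of $g\in\delta$ has dimension $c'$, then $\dim(\mathbf c\cap gU)\le(c-c')/2$.*

**2.2.** Let $\delta^*=\{g\in\delta;\ Z_G(g_s)^0\subset L\}$ and $\Sigma^*=\Sigma\cap\delta^*$. The set $\delta^*$ is defined by the invertibility of $1-\mathrm{Ad}(g)$ on $\mathrm{Lie}\,G/\mathrm{Lie}\,L$. So it is open, and it meets $gS$ for every $g\in\delta$ and every torus $S$ with $Z_D(S)=\delta$. Moreover, conjugation is an isomorphism $U\times\delta^*\to\delta^*U$.

For $g\in\Sigma$, the torus $T(g)$ centralizes $Z$. Hence it lies in $L$, and therefore in $Z$. It equals $Z$ exactly when $g\in\Sigma^*$. Every $g\in D$ lies in $\Sigma^*$ for a unique $\delta$, namely $Z_D(T(g))$ [L, 2.2(b)].

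Let $D[\delta]$ be the union of the conjugates of $\Sigma^*$, and let $D_{\le r}=\{g;\ \dim T(g)\le r\}$. The map $G^0\times^P\Sigma U\to D$ is proper, and each $gU$ lies in a single fibre over $\mathcal B$. We deduce:

(a) *$D_{\le r}$ is closed. If $\delta$ has rank $r$, then $D[\delta]$ is open in $D_{\le r}$, and $[\Sigma^*/N]\to[D[\delta]/G^0]$ is a representable universal homeomorphism.*

We identify sheaves on these last two stacks.

**2.3.** Consider the maps
$$[D/G^0]\xleftarrow{\ \iota\ }[\delta U/P]\xrightarrow{\ \rho\ }[\delta/L],$$
and put $\mathrm{res}_P=\rho_!\iota^*$ and $\mathrm{ind}_P=\iota_!\rho^*$. These functors are transitive and commute with base change over $\mathcal B$. The results of this section also hold over an étale $\mathcal B$-scheme and over a point of $\mathcal B$.

(a) *$\mathrm{res}_P$ is left adjoint to $\mathrm{ind}_P$, and $\mathrm{res}_{P^-}$ is right adjoint to it, where $P^-$ is the opposite parabolic.*

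(b) *$(\mathrm{res}_PK)|_{\delta^*}=K|_{\delta^*}$.*

(c) *Both functors are exact for the perverse $t$-structures.*

The map $\iota$ is proper, and $\rho$ is smooth of relative dimension $0$. This gives the first adjunction. The second follows from Braden's theorem $\rho_*\iota^!\cong\mathrm{res}_{P^-}$ [Br], [Ri]. Assertion (b) follows from 2.2.

To prove (c), we first show that $\mathrm{res}_P$ is right exact. It suffices to treat $\mathcal F[\dim X-\dim G]$, where $\mathcal F$ is a sheaf on an irreducible invariant locally closed set $X$ whose orbits all have dimension $c$. The image of $X$ in $\mathcal B$ has dimension $e=\dim X-c$.

At $g\in\delta$, the restriction has stalk $R\Gamma_c(X\cap gU,\mathcal F)[\dim X-\dim L]$. By 2.1(c), this lies in degrees at most $\dim L-c'-e$. The elements $g$ with a given $c'$ and a non-zero stalk form a set of dimension at most $c'+e$. This proves right exactness. Duality and Braden's theorem give left exactness. The exactness of $\mathrm{ind}_P$ then follows from (a).

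**2.4.** A complex on $[\delta/L]$ is *cuspidal* if its restrictions for all proper parabolics vanish. Cuspidal perverse sheaves form a Serre subcategory. By 2.3(b), a cuspidal complex is supported on $\Sigma$.

(a) *Let $C$ be a cuspidal perverse sheaf on $[\delta/L]$, and let $Q$ belong to the Levi coset $\varepsilon$. Then $\mathrm{res}_Q\mathrm{ind}_PC$ has a finite filtration whose subquotients are induced, within $\varepsilon$, from conjugates of $C$ on conjugates of $\delta$ contained in $\varepsilon$.*

By base change, the complex is glued from the contributions of the correspondences $[(N_DP'\cap N_DQ)/(P'\cap Q)]$. Here $P'$ runs through the conjugates of $P$ modulo $Q$. If such a correspondence is non-empty, we can choose Levi cosets of $P'$ and $Q$ which meet and whose groups $L',L''$ share a maximal torus [L, 1.25].

Dividing both the variety and the group by $U_{P'}\cap U_Q$ does not change the contribution. Indeed, this operation is a torsor followed by a gerbe for the same connected unipotent group. The quotient of $P'\cap Q$ is the fibre product of $L'\cap Q$ and $P'\cap L''$ over $L'\cap L''$. So the contribution is $\mathrm{ind}_{P'\cap L''}\mathrm{res}_{L'\cap Q}C'$, with $C'$ conjugate to $C$. It vanishes unless $L'\subset Q$. This proves (a).

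## 3. Admissible complexes and their germs

**3.1.** A perverse sheaf on $[\delta/L]$ is *monodromic* if each composition factor is equivariant for an action $g\mapsto z^ng$ of $Z$. An *admissible complex* over $\Lambda$ is a composition factor of some $\mathrm{ind}_PC$, where $C$ is perverse, cuspidal and monodromic.

For $\Lambda=\bar{\mathbf Q}_\ell$ these are Lusztig's admissible complexes, up to a shift. Indeed, 2.3(c) and [L, 23.3(a)] show that the simple $C$ are the intersection complexes of his irreducible cuspidal local systems. By [L, 5.7], $\mathrm{ind}_PC$ is then his complex $\mathfrak K$.

**3.2.** Fix $b\in\mathcal B$. A *germ* of perverse sheaves on one of our stacks is an object of the direct limit of the categories of perverse sheaves on its base changes to the pointed étale neighbourhoods of $b$. Germs form an abelian category, and §2 applies to them. A germ is *monodromic* if it has a finite filtration by subquotients of germs of simple monodromic sheaves.

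Let $\Sigma_b$ be the fibre of $\Sigma$ over $b$, and let $m:Z\times\Sigma_b\to\Sigma$ be multiplication. By 2.1(b), $m$ is finite étale up to universal homeomorphism. Since $\mathcal B_\delta\to\mathcal B$ is finite, $m$ identifies, in the same sense, $Z^h\times\Sigma_b$ with $\Sigma\times_{\mathcal B}\mathcal B^h$. Here $Z^h$ and $\mathcal B^h$ are the strict henselizations at $1$ and $b$.

A perverse sheaf $C$ on $[\Sigma_b/L]$ or $[\Sigma_b/N]$ therefore defines a *constant germ* $C^\natural=\Lambda[\dim Z]\boxtimes C$. By [BBD, 4.2.5, 4.2.6.2], the functor $C\mapsto C^\natural$ is exact and fully faithful, and its image is closed under subquotients. The germ $C^\natural$ is cuspidal exactly when $C$ is.

(a) *A germ on $[\Sigma/L]$ is monodromic if and only if it has a finite filtration by constant germs.*

First, $C^\natural$ is a direct summand of the germ of the monodromic sheaf $m_*(\Lambda[\dim Z]\boxtimes C)$.

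Conversely, let $K$ be equivariant for the action $a(z,g)=z^ng$, and let $X$ be a subquotient of its germ. Near $\{1\}\times\delta_b$, the sheaf $a^*X$ is, up to shift, a subquotient of $\mathrm{pr}_2^*K$. An étale neighbourhood of $(1,x)$ in $Z\times\mathcal B_\delta$ can be refined to one which is smooth with connected fibres over an étale neighbourhood of $x$ (EGA IV, 15.6.5). By [BBD, 4.2.6.2], $a^*X$ is then an inverse image from $\delta$. If $X$ is supported on $\Sigma$, restriction to $Z\times\Sigma_b$ shows that $X$ is constant. This proves (a).

Since $\delta^*$ meets every coset of $Z$, we obtain:

(b) *A monodromic sheaf or germ on $\Sigma$ has finite length, and no non-zero subquotient of it vanishes on $\Sigma^*$.*

**3.3.** In 3.3 and 3.4 we treat perverse sheaves and germs together. Let $\mathcal M$ be the Serre subcategory of objects on $[D/G^0]$ all of whose restrictions are monodromic. For germs at $b$ we also write $\mathcal M_b$. By 2.4(a), $\mathcal M$ contains $\mathrm{ind}_PC$ whenever $C$ is cuspidal and monodromic.

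We say that $X$ has *level $\le r$* if all its restrictions of rank greater than $r$ vanish. Then $X$ is supported on $D_{\le r}$, and its restrictions of rank $r$ are cuspidal.

Let $\delta$ have rank $r$, and let $\pi:[\Sigma/L]\to[\Sigma/N]$ be the projection. Suppose that $X\in\mathcal M$ has level $\le r$. By 2.3(b) and 3.2(b), $\mathrm{res}_PX$ is the intermediate extension of $X|_{\Sigma^*}$. So it descends canonically to an object $R_\delta X$ on $[\Sigma/N]$. The functor $R_\delta$ is exact and does not depend on $P$.

For $M$ on $[\Sigma/N]$ with $\pi^*M$ cuspidal and monodromic, let $I_\delta(M)$ be the intermediate extension of $M|_{\Sigma^*}$ from $D[\delta]$ to $D$.

(a) *If $C$ is cuspidal and monodromic, then $\mathrm{ind}_PC=I_\delta(\pi_*C)$.*

The two sides agree on $D[\delta]$. If $X$ is a non-zero subobject of $\mathrm{ind}_PC$, then the adjoint map $\mathrm{res}_PX\to C$ is non-zero. By 3.2(b), $X$ does not vanish on $\Sigma^*$. The same argument with $P^-$ applies to quotients, and (a) follows.

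In particular $I_\delta(M)\subset\mathrm{ind}_P\pi^*M$. From 2.4(a) we get:

(b) *$I_\delta(M)$ lies in $\mathcal M$ and has level $\le r$. We have $R_\delta I_\delta(M)=M$, and $R_\varepsilon I_\delta(M)=0$ if $\varepsilon$ has rank $r$ and is not conjugate to $\delta$.*

**Proposition 3.4.** *Every object of $\mathcal M$ has finite length. The map $(\delta,M)\mapsto I_\delta(M)$ is a bijection from the $G^0$-classes of pairs with $M$ simple to the simple objects of $\mathcal M$. For sheaves, these are the admissible complexes.*

Let $X\in\mathcal M$ be non-zero, and take $r$ minimal such that $X$ has level $\le r$. Some $R_\delta X$ of rank $r$ is non-zero. Let $M$ be one of its composition factors. The simple object $I_\delta(M)$ is a subquotient of $X$, because $D[\delta]$ is open in $D_{\le r}$. Induction on $r$ and on the sum of the lengths of the $R_\delta X$ gives finite length and surjectivity. The other assertions follow from 3.3.

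For germs, a simple $M$ is constant, since $\pi^*M$ is semisimple. If $I_\delta(M)$ is $F$-stable, then by Lang's theorem we may take $\delta$ and $M$ to be $F$-stable.

## 4. Restriction to a fibre

Let $i$ be the inclusion of the fibre over $b$.

**Proposition 4.1.** *Let $X=I_\delta(M^\natural)$ be a simple object of $\mathcal M_b$, with $\delta$ of rank $r$. Among the composition factors of the perverse cohomology sheaves of $i^*X$, counted with multiplicity, exactly one is not of level $\le r-1$. Call it $J(X)$. Then $J$ is a bijection onto the set of simple perverse sheaves on $[D_b/G^0]$. If $\Lambda=\bar{\mathbf Q}_\ell$, then $i^*X[-r]=J(X)$, and this is a direct summand of $\mathrm{ind}_P\pi^*M$.*

Fix $P$ belonging to $\delta$. Let $\mathcal X$ be the category of germs whose image under $\mathrm{res}_P$ is constant and cuspidal. Let $\mathcal X'$ be the category of perverse sheaves on $[D_b/G^0]$ whose image under $\mathrm{res}_P$ is cuspidal. Both are abelian. For $C$ cuspidal, they contain $\mathrm{ind}_PC^\natural$ and $\mathrm{ind}_PC$ respectively, by 3.3 and 2.4(a).

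Let $\bar{\mathcal X}$ and $\bar{\mathcal X}'$ be their quotients by the kernel of $\mathrm{res}_P$. On each quotient, $\mathrm{res}_P$ is exact and faithful, with right adjoint $\mathrm{ind}_P$. By Beck's theorem, each quotient is the category of comodules over $\mathrm{res}_P\mathrm{ind}_P$.

By base change and exactness, the functor $e={}^pH^0\circ i^*[-r]$ commutes with $\mathrm{res}_P$, $\mathrm{ind}_P$ and the adjunction maps. It is an equivalence from constant cuspidal germs to cuspidal perverse sheaves on $[\Sigma_b/L]$. Hence it induces an equivalence $\bar{\mathcal X}\to\bar{\mathcal X}'$.

Every object of $\bar{\mathcal X}$ embeds in some $\mathrm{ind}_PC^\natural$. By 3.4, its simple objects are therefore the $I_\delta(M^\natural)$. The simple objects of $\bar{\mathcal X}'$ are the simple $A$ with $\mathrm{res}_PA$ non-zero and cuspidal. So $eX$ has exactly one composition factor $J_P(X)$ not killed by $\mathrm{res}_P$, and $J_P$ is a bijection onto the set of these $A$. The other perverse cohomology sheaves of $i^*X[-r]$ are killed by $\mathrm{res}_P$.

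Let $P'$ also belong to $\delta$. The sheaf $J_P(X)$ embeds in some $\mathrm{ind}_PC$, which is isomorphic to $\mathrm{ind}_{P'}C$ by 3.3(a). Thus $\mathrm{res}_{P'}J_P(X)\ne0$, and $J_P=J_{P'}$. Restrictions of rank at least $r$ which do not belong to a conjugate of $\delta$ kill $i^*X$. This proves the first assertion.

It also shows that $J(X)$ determines the class of $\delta$, so $J$ is injective. It is surjective because every simple sheaf has a non-zero cuspidal restriction.

Finally, let $\Lambda=\bar{\mathbf Q}_\ell$. Then $M$ is a summand of $\pi_*\pi^*M$, so $i^*X[-r]$ is a summand of $\mathrm{ind}_P\pi^*M$. This perverse sheaf is semisimple by the decomposition theorem, and none of its simple subobjects is killed by $\mathrm{res}_P$. The proposition follows.

**4.2.** Let $b\in\mathcal B^F$. Let $K_b$ be the $\Lambda$-vector space with basis the $F$-stable simple objects of $\mathcal M_b$, each with a chosen Weil structure. Let $K_b^{\le r}$ be the span of those of level $\le r$.

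A Weil object $X$ of $\mathcal M_b$ has a class $[X]\in K_b$. Its coordinates are the traces of Frobenius on the multiplicity spaces of the socle filtration. Traces of Frobenius on stalks depend linearly on $[X]$. The bijection $J$ commutes with $F$, so 4.1 and 1.1(a) give:

(a) *The map $[X]\mapsto\chi_X|_{D_b^F}$ is an isomorphism from $K_b$ onto the span of the characteristic functions of Weil complexes on $[D_b/G^0]$.*

For $F$-stable $\delta$ of rank $r$, the rule $[X]\mapsto\chi_{R_\delta X}$ defines a linear map $r_\delta$ from $K_b^{\le r}$ to functions on $[\Sigma_b/N]^F$. By 3.3(b) and 1.1(a):

(b) *The common kernel of the maps $r_\delta$ of rank $r$ is $K_b^{\le r-1}$.*

**Proposition 4.3.** *For either $\Lambda$, the characteristic functions of the $F$-stable admissible complexes are linearly independent.*

Suppose that $\sum c_A\chi_A=0$ is a non-trivial relation. Take $\delta$ of maximal rank among those for which some $c_{I_\delta(M)}$ is non-zero. By 4.2(a), $\sum c_A[A]=0$ in every $K_b$. Applying $r_\delta$ gives $\sum_Mc_{I_\delta(M)}\chi_M=0$ on $[\Sigma/N]^F$.

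For suitable $n$, the sheaves $M$ descend to $[\Sigma/(Z\rtimes N)]$. This stack has finitely many geometric points, and its rational points lift to $[\Sigma/N]$ by Lang's theorem. The relation now contradicts 1.1(a).

## 5. Coefficients of characteristic zero

In this section $\Lambda=\bar{\mathbf Q}_\ell$. An element $g\in\delta$ is *distinguished* if $Z$ is a maximal torus of $Z_L(g)$. Such an element is isolated.

**Lemma 5.1.** *Let $K$ be a cuspidal complex on $[\delta/L]$. Let $\mathcal E$ be an irreducible summand of the restriction of some $\mathcal H^jK$ to a class $\mathbf c$. Then $\mathcal E$, extended by zero, is cuspidal, and $\mathbf c$ is distinguished.*

We may take $\delta=D$ and work on one fibre. By 4.1, a simple non-cuspidal perverse sheaf is a summand of a properly induced one. By 2.3(a), it has no Ext groups, in either direction, with a cuspidal one. So the derived category of the fibre is the direct sum of a cuspidal part and a non-cuspidal part.

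An irreducible local system extended by zero is indecomposable, and it maps non-trivially to its intersection complex. So the two lie in the same part. Removing one open class of the support at a time gives the first assertion.

Suppose that a non-central cocharacter fixes $g\in\mathbf c$, and let $P$ be its parabolic. The Euler characteristic of $R\Gamma_c(\mathbf c\cap gU,\mathcal E)$ can be computed on the fixed point set $\{g\}$. So it equals the rank of $\mathcal E$, which contradicts cuspidality.

**5.2.** Call a toric coset $gS$ *maximal* if $S$ is a maximal torus of $Z_G(g)^0$. The $G^0$-classes of maximal toric cosets $Y$ correspond to the classes of pairs $(\delta,\mathfrak s)$, where $\mathfrak s$ is a $(Z\rtimes N)$-orbit of distinguished elements of $\delta$. So they are finite in number.

Under this correspondence, $[Y/N_Y]=[\mathfrak s/N]$ up to universal homeomorphism. The group $N_Y^0$ is the product of $S$ and a unipotent group, of dimension $d_Y$ say. Hence, for $F$-stable $Y$,

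(a) $\int_{[Y/N_Y]}=q^{-d_Y}\mu_Y$.

We regard irreducible $N_Y$-equivariant Kummer systems on $Y$ as sheaves on $[\Sigma/N]$, extended by zero. By 5.1, the simple cuspidal monodromic sheaves $M$ are the intersection complexes of the cuspidal Kummer systems $\mathcal E$. Their cohomology sheaves involve only cuspidal Kummer systems. The set of these $\mathcal E$ is stable under duality, by Braden's theorem.

**5.3.** We *normalize* the Weil structure on an $F$-stable $A=I_\delta(M)$ by requiring the corresponding $\mathcal E$ to have finite arithmetic monodromy. This determines $\chi_A$ up to a root of unity.

Deligne's theorem [De] says that direct images with compact support preserve integrality of Frobenius eigenvalues. Apply it to a smooth alteration trivializing the generic local system, and use the decomposition theorem. We find that the eigenvalues on the stalks of $A$ and $M$ lie in $\bar{\mathbf Z}[1/p]$.

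**Proposition 5.4.** *The normalized $\chi_A$ span $\mathbf V_{\bar{\mathbf Q}_\ell}$, and the matrix $(\int\chi_A\chi_{A'})$ is invertible over $\bar{\mathbf Z}[1/p]$.*

By 5.2 and 5.3, the $\chi_M$ and the $\chi_{\mathcal E}$ are related by a triangular matrix which is invertible over $\bar{\mathbf Z}[1/p]$. By 5.2(a), $\int\chi_{\mathcal E}\chi_{\mathcal E'}$ is a unit if $\mathcal E'$ is dual to $\mathcal E$, and is zero otherwise. So the matrix $(\int\chi_M\chi_{M'})$ is invertible.

Let $A=I_\delta(M)$ and $A'=I_{\delta'}(M')$, where the rank of $\delta$ is at least that of $\delta'$. The sheaf $M$ is a summand of some $\pi_*C$. The projection formula gives

(a) $H_c^*([D/G^0],\mathrm{ind}_PC\otimes A')=H_c^*([\delta/L],C\otimes\mathrm{res}_PA')$.

If $\delta$ and $\delta'$ are not conjugate, this is zero. Then $\int\chi_A\chi_{A'}=0$, by the trace formula for stacks [Su].

Now let $\delta=\delta'$. The group $H_c^*([\Sigma^*/N],M\otimes M')$ maps, compatibly with Frobenius, to both
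$$H_c^*([D/G^0],A\otimes A')\quad\text{and}\quad H_c^*([\Sigma/N],M\otimes M').$$
We claim that the two maps are onto and have the same kernel. We may replace $M$ by $\pi_*C$, and then (a) identifies the two maps.

To see that they are onto, pull back by the coverings $(z,g)\mapsto z^ng$, where $g$ runs through a fibre of $\Sigma\to\mathcal B_\delta$. By the Künneth formula, we need only that $H_c^*(Z')\to H_c^*(Z)$ is onto for a dense open $Z'\subset Z$. Dually, $H^*(Z)\to H^*(Z')$ is injective, because $H^*(Z)$ maps isomorphically to the cohomology of the field $k((z_1))\cdots((z_r))$. This proves the claim. Hence $\int\chi_A\chi_{A'}=\int\chi_M\chi_{M'}$, and the second assertion follows.

Next let $f\in\mathbf V_{\bar{\mathbf Q}_\ell}$. By 4.2(a) and 1.1(a), $f$ defines an element $\xi_b\in K_b$ for each $b\in\mathcal B^F$. Suppose that every $\xi_b$ lies in $K_b^{\le r}$. For $\delta$ of rank $r$, the functions $r_\delta(\xi_b)$ together form a function $f_\delta$ on $[\Sigma/N]^F$.

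By 5.1, $f_\delta$ is supported on distinguished elements, and on each $N$-orbit it is a combination of characteristic functions of cuspidal local systems. A non-cuspidal irreducible Kummer system has no cuspidal summand on any class, since its summands are permuted transitively by $Z\rtimes N$. So $f_\delta$ is orthogonal to all such systems, and $f_\delta=\sum c_M\chi_M$.

Subtract $\sum c_M\chi_{I_\delta(M)}$ from $f$, for one $\delta$ in each $F$-stable class of rank $r$. By 4.2(b), every $\xi_b$ now lies in $K_b^{\le r-1}$. Induction on $r$ completes the proof.

## 6. Divisibility

**6.1.** Until 6.4 we keep $\Lambda=\bar{\mathbf Q}_\ell$. Let $Y=gS$ be a toric coset, and put $V=X_*(S)\otimes\bar{\mathbf Q}_\ell(1)$. Then $H^1(Y)=V^*$ and $H^*(BS)=\mathrm{Sym}\,V^*$. A subtorus $S'$ defines a subspace $V_{S'}\subset V$.

We let $S$ act trivially on $Y$. A complex on $[Y/S]$ has *type $S'$* if the following two conditions hold:

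(i) it is supported on finitely many cosets of $S'$, and its cohomology sheaves are Kummer on each of them;

(ii) the subspace $V_{S'}^\perp\subset H^2(BS)$ acts nilpotently on it.

Let $\mathcal T(Y)$ be the category generated by the complexes of all types under cones and direct summands. It is stable under tensoring with Kummer systems.

**Lemma 6.2.** *The following complexes restrict to objects of $\mathcal T(Y)$:*

(a) *$\mathrm{ind}_PC$, for $C$ cuspidal and monodromic;*

(b) *the direct image with compact support of the constant sheaf under $[\mathfrak s/N]\to[D/G^0]$, for $\mathfrak s$ as in 5.2.*

We may assume that $C$ is simple. Let $\mathcal P$ be the variety of conjugates of $P$ in case (a), and of $\delta$ in case (b). The restricted complex is the direct image with compact support of a complex $\mathcal K$ on $Y\times\mathcal P$, supported on the pairs $(y,x)$ with $y$ fixing $x$.

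Cut $\mathcal P$ into finitely many connected, locally closed, $S$-stable pieces on which the stabilizer in $\langle g\rangle\times S$ is constant. Let $\mathcal P'$ be a piece, and $S'$ the identity component of its stabilizer. We show that the contribution of $\mathcal P'$ has type $S'$.

The torus $S/S'$ acts on $\mathcal P'$ with finite stabilizers. So the corresponding equivariant cohomology is bounded, which gives (ii).

Over $\mathcal P'$, the complex $\mathcal K$ is supported on $Y'\times\mathcal P'$, where $Y'$ is a finite union of $S'$-cosets. For (i) it suffices to show that $\mathcal K$ is equivariant there for an action $(y,x)\mapsto(t^ny,x)$ of $S'$.

In case (a), $\mathcal P'$ lies in one orbit of $Z_{G^0}(S')$. The image of $S'$ in the Levi quotient of $x$ centralizes the image of $y$. By 5.1, either $\mathcal K$ vanishes over $\mathcal P'$, or this image lies in the torus corresponding to $Z$. In the second case we get a homomorphism $S'\to Z$ independent of $x$, and the equivariance of $C$ gives the claim.

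In case (b), suppose that $\mathcal K_{(y,x)}\ne0$. Then $S'$ centralizes both $y$ and the torus $Z_x$ of the Levi coset $x$. As $y$ is distinguished in $x$, we have $S'\subset Z_x$. So $\mathcal K$ is the constant sheaf on a subvariety stable under translation by $S'$. The lemma is proved.

**6.3.** Let $Y$ be $F$-stable, and let $\Gamma=\Omega\rtimes F^{\mathbf Z}$, or $\Gamma=F^{\mathbf Z}$. Here we take $\mathcal O=\bar{\mathbf Z}[1/p]$ or $\mathcal O=\bar{\mathbf Z}_\ell$. We consider only locally finite representations of $\Gamma$, or of its subgroups of finite index, on which a positive power of $F$ has eigenvalues in $\mathcal O$. Let $R(\Gamma)$ be the Grothendieck ring of the finite-dimensional ones. Put $\lambda(W)=\sum(-1)^j[\wedge^jW]$.

Let $E$ be $V$ or $V\oplus V^*$. For a finitely generated $\Gamma$-equivariant module $\mathsf M$ over $\mathrm{Sym}\,E^*$, put
$$\tau(\mathsf M)=\sum_j(-1)^j[\mathrm{Tor}_j(\mathsf M,\bar{\mathbf Q}_\ell)].$$
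If $\mathsf M$ has a cohomological grading, its odd part is counted negatively. The function $\tau$ is additive. So the Leray spectral sequence gives

(a) $\tau(H_S^*(K))=\sum_j(-1)^j[H^j(K)]$

for any bounded constructible complex $K$ on $BS$ with compatible action.

(b) *Suppose that $\mathsf M$ is supported on the union of a finite $\Gamma$-stable family of subspaces of $E$, closed under intersection. Then $\tau(\mathsf M)$ is a sum of terms $\mathrm{Ind}_{\Gamma'}^\Gamma(\lambda((E/E')^*)\xi)$, where $E'$ is in the family, $\Gamma'$ is its stabilizer and $\xi\in R(\Gamma')$.*

After filtering $\mathsf M$, we may assume that it is a module over the reduced union. Map it to the direct sum of its restrictions to the maximal subspaces. The kernel and cokernel are supported on the smaller subspaces, so induction applies to them. For a module over a single $E'$, the Koszul resolution gives the factor $\lambda((E/E')^*)$. This proves (b).

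**Proposition 6.4.** *Let $K$ be a Weil complex on $[Y/N_Y]$ whose Frobenius eigenvalues on stalks lie in $\bar{\mathbf Z}[1/p]$. If $K$ belongs to $\mathcal T(Y)$, then $\mu_Y(\chi_K)\in\bar{\mathbf Z}[1/p]$.*

The group $\hat\Pi_Y$ acts on $V$ by affine maps. So it acts on the dual of the space of polynomials on $V$ of degree less than $j$. This defines an equivariant Weil local system $\mathcal U_j$ on $Y$. It is free of rank one over $\mathrm{Sym}\,V/(V^j)$, and an element $t$ of the Tate module of $S$ acts on it as $\exp(t)$. Put
$$\mathsf M_j=H_S^*(R\Gamma_c(Y,K\otimes\mathcal U_j)),\qquad\hat{\mathsf M}=\varprojlim\mathsf M_j,$$
with the limit taken in each degree. These are modules over the functions on $E=V\oplus V^*$. Each $\mathsf M_j$ is finite-dimensional in each degree, so $K\mapsto\hat{\mathsf M}$ is a cohomological functor.

If $K$ has type $S'$, then $\hat{\mathsf M}$ is killed by a power of the ideal generated by $V_{S'}^\perp\subset V^*$ and $V_{S'}\subset V$. For the first space this is 6.1(ii). For the second, let $\mathcal L$ be a Kummer system of rank one on an $S'$-coset $Y'$. The group $H_c^*(Y',\mathcal L\otimes\mathcal U_j)$ is zero unless $\mathcal L$ is trivial. In that case it is killed by $V_{S'}$, because the tame fundamental group of $Y'$ acts trivially on its own homology. The exponent obtained in this way does not depend on $j$.

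Thus, for any $K\in\mathcal T(Y)$, the module $\hat{\mathsf M}$ is killed by a product of ideals of subspaces $V_{S'}\oplus V_{S'}^\perp$ of $E$.

The tower $(\mathcal U_j)$ gives a spectral sequence with first page $\mathsf M_1\otimes\mathrm{Sym}\,V$ and limit $\mathrm{gr}\,\hat{\mathsf M}$. Its pages are finitely generated modules, and its differentials are linear, equivariant and of odd degree. The submodules of boundaries form an increasing chain, so only finitely many differentials are non-zero. Together with 6.3(a), this gives
$$\tau(\mathrm{gr}\,\hat{\mathsf M})=[H_c^*(Y,K)],$$
where the right side is the alternating sum.

The module $\mathrm{gr}\,\hat{\mathsf M}$ is killed by the same homogeneous ideals as $\hat{\mathsf M}$. An intersection of subspaces $V_{S'}\oplus V_{S'}^\perp$ has the form $E'=V'\oplus V''^\perp$ with $V'\subset V''$. For such a subspace,
$$\lambda((E/E')^*)=\lambda((V/V'')^*)\,\lambda((V''/V')^*)\,\lambda(V'').$$
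This is divisible by $\lambda(V^*)$, since $\lambda(V'')$ is a unit times $\lambda(V''^*)$. Also, $[H_c^*(Y)]$ is a unit times $\lambda(V^*)$. By 6.3(b) and the projection formula,
$$[H_c^*(Y,K)]=[H_c^*(Y)]\,\xi\quad\text{for some }\xi\in R(\Omega\rtimes F^{\mathbf Z}).$$
Taking the trace of $hF$ gives $\sum_y\chi_K(y,h)=|S^{hF}|\,\mathrm{tr}(hF,\xi)$. Hence $\mu_Y(\chi_K)=\mathrm{tr}(F,\xi^\Omega)$, which lies in $\bar{\mathbf Z}[1/p]$.

**6.5.** We now reduce modulo $\ell$; see [J] for the formalism. Let $X$ be an $F$-stable simple object of $\mathcal M$ over $\bar{\mathbf Q}_\ell$, either a sheaf or a germ. Give it a Weil structure for which its generic local system has finite arithmetic monodromy. The intermediate extension of a stable lattice is torsion-free. Its reduction $\bar X$ is therefore a perverse Weil object over $\bar{\mathbf F}_\ell$. The traces on the stalks of $\bar X$ are the reductions of those of $X$.

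(a) *$\bar X$ belongs to $\mathcal M$.*

By 3.2 and 3.3, $X$ is a summand of some $\mathrm{ind}_PC$, or of its germ, where $C$ is cuspidal, $Z$-equivariant and has a torsion-free equivariant model. The class of a reduction in the Grothendieck group does not depend on the model. So the proper restrictions of $\bar C$ are perverse sheaves of class zero, and $\bar C$ is cuspidal and monodromic. For the same reason, the composition factors of $\bar X$ occur in $\mathrm{ind}_P\bar C$; for germs we apply this on one fixed étale neighbourhood. This proves (a).

**6.6.** Let $g\in D_b^F$, and let $S$ be an $F$-stable torus centralizing $g$. Assume:

$(*)$ *$\ell$ divides $|(S/S')^F|$ for every $F$-stable subtorus $S'\ne S$.*

Let $\eta$ be a geometric generic point of the strict henselization of $gS$ at $g$, and choose a lifting of $F$ to $\eta$. For a Weil germ $X$, Frobenius acts on both $X_g$ and $X_\eta$, compatibly with specialization. Put
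$$\Delta(X)=\mathrm{tr}(F,X_g)-\mathrm{tr}(F,X_\eta).$$

(a) *If $\Lambda=\bar{\mathbf F}_\ell$, then $\Delta(X)=0$ for every Weil object $X$ of $\mathcal M_b$.*

First let $X$ be a germ over $\bar{\mathbf Q}_\ell$ as in 6.5. The specialization map $H_S^*(X_g)\to H_S^*(X_\eta)$ is an isomorphism outside a finite union of subspaces $V_{S'}$ with $S'\ne S$. Indeed, this holds for complexes of type $S$ by 6.1(i), and for the other types by 6.1(ii). It is preserved by cones and summands, so 6.2(a) applies.

Apply 6.3, with $\Gamma=F^{\mathbf Z}$, to the kernel and cokernel. A representation induced from a proper subgroup has trace zero at $F$. So $\Delta(X)$ is a $\bar{\mathbf Z}_\ell$-combination of the numbers $\det(1-F,(V/V_{S'})^*)=\pm|(S/S')^F|$. By $(*)$, we get $\Delta(\bar X)=0$.

It remains to show that the classes $[\bar X]$ span $K_b$ over $\bar{\mathbf F}_\ell$. By 4.1, the restrictions of the germs $X$ to $D_b$ are, up to shift, all the $F$-stable simple perverse sheaves on the fibre. Their Frobenius eigenvalues are $\ell$-adic units. By triangularity, the $\bar{\mathbf Z}_\ell$-span of their characteristic functions contains that of every equivariant Weil local system of finite arithmetic monodromy on a class in $D_b$.

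The decomposition map of a finite group is surjective. So the reductions of these functions span the target of 4.2(a). This proves (a).

## 7. Bases

**Theorem 7.1.** *Let $\mathcal O$ be a subring of $\bar{\mathbf Q}_\ell$ containing $\bar{\mathbf Z}[1/p]$. The normalized characteristic functions $\chi_A$ of the $F$-stable admissible complexes on $D$ form an $\mathcal O$-basis of $\mathbf R_{\mathcal O}$.*

*Membership in $\mathbf R_{\mathcal O}$ can be tested on the maximal toric cosets alone. Moreover, $\mathbf R_{\mathcal O}$ is spanned by the functions $\mathrm{Ind}_Y\theta$, where $Y$ is maximal and $F$-stable and $\theta$ is a character of $\hat\Pi_Y$.*

Here $\mathrm{Ind}_Y$ denotes summation along the fibres of $[Y/N_Y]\to[D/G^0]$.

**7.2.** We prove the theorem. Let $\mathbf L$ be the $\mathcal O$-span of the $\chi_A$. By 4.3, they are a basis of $\mathbf L$. By 5.4,

(a) *$f\in\mathbf L$ if and only if $\int f\chi_A\in\mathcal O$ for all $A$.*

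Let $\mathbf R'\supset\mathbf R_{\mathcal O}$ be the algebra defined by the conditions for maximal $Y$ only. Each $A$ is a summand of some $\mathrm{ind}_PC$. Apply 6.2(a) and 6.4 to its tensor products with Kummer systems. By 1.3(a), we get $\mathbf L\subset\mathbf R_{\mathcal O}$.

Choose an $F$-stable member $Y$ of each $F$-stable $G^0$-class of maximal toric cosets, and put $\varphi=\sum_Y\mathrm{Ind}_Y1$. By 6.2(b) and 6.4, $\varphi\in\mathbf R_{\mathcal O}$.

The value $\varphi(g)$ is the number of $F$-stable maximal tori of $Z_G(g)^0$. This is a power of $q$. Indeed, Steinberg's theorem gives this for the reductive quotient, and the maximal tori lying over a given one form an affine space. So $\varphi$ satisfies a polynomial equation over $\mathcal O$ whose constant term is a unit. Hence $1/\varphi\in\mathbf R_{\mathcal O}$.

For $f\in\mathbf R'$, the projection formula and 5.2(a) now give

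(b) $\displaystyle f=\sum_Y\mathrm{Ind}_Y\big((f/\varphi)_Y\big),\qquad\int f=\sum_Yq^{-d_Y}\mu_Y\big((f/\varphi)_Y\big)\in\mathcal O.$

Applying the second formula to $f\chi_A$ and using (a), we get $\mathbf R'\subset\mathbf L$. Thus $\mathbf L=\mathbf R_{\mathcal O}=\mathbf R'$.

Finally, $\int\chi_A\,\mathrm{Ind}_Y\theta=q^{-d_Y}\mu_Y((\chi_A)_Y\theta)$ lies in $\mathcal O$. So $\mathrm{Ind}_Y\theta\in\mathbf L$ by (a), and these functions span $\mathbf L$ by (b). The theorem is proved.

**Theorem 7.3.** *The characteristic functions of the $F$-stable admissible complexes on $D$ with coefficients in $\bar{\mathbf F}_\ell$ form a basis of the space of functions in $\mathbf V_{\bar{\mathbf F}_\ell}$ which are constant on $\ell$-linkage classes. The reductions modulo $\ell$ of the functions $\chi_A$ of Theorem 7.1 span the same space.*

**7.4.** Linear independence is 4.3. By 1.3(b) and 7.1, the indicator function of a linkage class is a combination of reductions of the $\chi_A$. By 6.5(a), these reductions lie in the span of the modular characteristic functions. So it remains to show that $\chi_B$ is constant on linkage classes, for every $F$-stable admissible complex $B$ over $\bar{\mathbf F}_\ell$.

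Let $x,x'\in\Pi_YF$ have the same prime-to-$\ell$ part $z$. Let $H$ be the closed subgroup that they generate. It centralizes $z$.

For $v\ne\ell$, the eigenvalues of the linear part of $z$ on $\tilde S_v$ are $q$ times roots of unity. So $z$ has exactly one fixed point in $\tilde S_v$. The fixed point set $\tilde S^z$ is therefore a coset of a subspace $W\subset\tilde S_\ell$. It is $H$-stable and contains the fixed points of $x$ and $x'$.

Let $S'$ be the Zariski closure of the image of $W$ in $S$. It is a torus, since $W$ is divisible. Let $Y'$ be the closure of the image of $\tilde S^z$ in $Y$. This is an $H$-stable coset of $S'$.

The torus $S'$ satisfies 6.6$(*)$ for the Frobenius map defined by $x$. Indeed, the image of $W$ in a non-trivial quotient torus is a non-trivial $\ell$-group. If that quotient is $x$-stable, then $x$ acts on this image through a pro-$\ell$ group, so it fixes a non-trivial element. The same holds for $x'$.

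Let $P$ belong to $Z_D(S')$. By 2.2 and 2.3(b), $B$ agrees with the monodromic sheaf $\mathrm{res}_PB$ on a dense open subset of $Y'$. Over $\bar{\mathbf F}_\ell$, extensions of Kummer systems are Kummer. So the cohomology sheaves of $B|_{Y'}$ agree generically with Kummer systems $\mathcal L^j$ on $Y'$. These inherit an action of $H$. The action is continuous, because $B$ and its Weil structure are defined over a finite coefficient field.

Apply 6.6(a) to the $F$-stable conjugates of $Y'$ given by 1.2. It shows that the values of $\chi_B$ at $\kappa_Y(x)$ and $\kappa_Y(x')$ can be computed from the $\mathcal L^j$ in place of $B$.

Choose $n$ such that the $n$-th power covering of $Y'$ trivializes every $\mathcal L^j$. The closure of the image of $\tilde S^z$ in the $n$-th term of the inverse system defining $\tilde S$ is such a covering. It is connected and $H$-stable, and it contains a fixed point of $x$ and one of $x'$.

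The sections of $\mathcal L^j$ over this covering form a continuous $\bar{\mathbf F}_\ell$-representation of $H$. The two values of $\chi_B$ are the alternating sums of the traces of $x^{-1}$ and of $x'^{-1}$ on these representations. In characteristic $\ell$, a trace depends only on the prime-to-$\ell$ part. So the two values are equal, and the theorem is proved.

## 8. Consequences and an example

**8.1.** In this section $\mathcal O=\bar{\mathbf Z}[1/p]$. Let $\mathbf L(G)$ be the $\mathcal O$-span of the normalized $\chi_A$, taken over all $F$-stable components of $G$.

(a) *$\mathbf L(G)$ is a ring under pointwise multiplication, and it is stable under the operations $f\mapsto(g\mapsto f(g^m))$, $m\in\mathbf Z$. For any homomorphism $G'\to G$ of reductive groups over $\mathbf F_q$, pull-back carries $\mathbf L(G)$ into $\mathbf L(G')$.*

Indeed, power maps and homomorphisms carry toric cosets onto toric cosets, and equivariant Kummer systems pull back to equivariant Kummer systems. So (a) holds for $\mathbf R_{\mathcal O}$, and 7.1 applies.

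**8.2.** Let $G=SL_2$ with $q$ odd. Let $u,u'$ represent the two regular unipotent classes of $G^F$, and write $1_g$ for the indicator function of the class of $g$. The toric cosets are the points and the maximal tori. For $Y=\{u\}$ we have $\Pi_Y=\mathbf Z/2$, and $\kappa_Y$ takes the values $u$ and $u'$.

By 7.1, $1_u+1_{u'}$ lies in $\mathbf L(G)$ and $1_u+1_{-u}$ does not. For the $\mathcal O$-span of the irreducible characters the opposite holds. The first function has inner product $1/(2q)$ with a character of degree $(q+1)/2$. The second has inner product $0$ or $\overline{\psi(u)}/q$ with each irreducible character $\psi$. So neither lattice contains the other.

For $\ell=2$, the class of $u$ is linked to that of $u'$ and not to that of $-u$. The space in Theorem 7.3 is therefore different from the span of the traces of the modular representations of $G^F$.

**8.3.** The definition of $\mathbf R_{\mathcal O}$ also makes sense with $\bar{\mathbf Z}$ in place of $\mathcal O$.

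(a) *For $G$ as in 8.2, no rescaling of the $\chi_A$ is a basis of $\mathbf R_{\bar{\mathbf Z}}$.*

The function $f=1_u+1_{u'}$ lies in $\mathbf R_{\bar{\mathbf Z}}$. Up to a scalar, one of the $\chi_A$ is the constant function $1$, and the others are orthogonal to it. So the constant term of $f$ is $\int f=1/q$. If (a) were false, the constant function $1/q$ would lie in $\mathbf R_{\bar{\mathbf Z}}$. This is impossible, since the elements of that ring have integral values.
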